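# The Complexity of Recognizing $k$-Peaked Elections, Exactly and Approximately

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of recognizing $k$-peaked elections, that is, of deciding whether the candidates can be placed on a line so that no vote has more than $k$ peaks. For $k=1$ the problem is well known to be polynomial-time solvable. We prove that it is NP-complete for every fixed $k\ge 2$. We also show that the best guarantee achievable in polynomial time is polynomial in $k$. Given a $k$-peaked election, one can find an axis on which every vote has $O(k^3)$ peaks, whatever the numbers of candidates and votes. On the other hand, for some $\varepsilon>0$ and every large $k$, finding an axis with at most $k^{1+\varepsilon}$ peaks per vote is NP-hard. For the average number of peaks we give an $O(\log \mathrm{OPT})$-approximation. As a byproduct, we obtain an $O(\log \mathrm{OPT})$-approximation for the angular-metric traveling salesman problem on $m$ points in the plane, strengthening the $O(\log m)$ ratio of Aggarwal, Coppersmith, Khanna, Motwani and Schieber.

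## 1. Introduction

Many difficulties of voting disappear when preferences have structure. The best-known example is Black's single-peaked domain [4], in which the candidates lie on an axis and each vote has a single local maximum along it. Numerous winner determination and control problems that are NP-hard in general are tractable in this domain [5, 12]. Moreover, a suitable axis can be found in polynomial time whenever one exists [3, 11].

Real elections are seldom exactly single-peaked, and several relaxations have been proposed; see the survey [9]. Yang and Guo [22] studied *$k$-peaked elections*, in which every vote has at most $k$ local maxima on a common axis. They obtained algorithms and hardness results for election control in this domain, with the axis supplied as part of the input.

In this paper, we ask how hard it is to find the axis. This question has been answered for many other relaxations. Erdélyi, Lackner and Pfandler [10] studied recognition for nine measures of nearness to single-peakedness and proved NP-completeness for most of them. They mention $k$-peaked elections but do not treat their recognition. Further results on deletion and swap distances appear in [6, 13]. Elections that are single-peaked on a circle form a subclass of the 2-peaked elections and can be recognized efficiently [20].

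The closest hardness result is due to Goldberg et al. [17]. For every $k\ge2$, it is NP-complete to decide whether a ground set can be ordered so that each of some given subsets is a union of at most $k$ intervals. This does not settle the question for votes. A vote ranks all candidates, and extending a subset to a ranking with few peaks requires knowledge of the unknown order. To the best of our knowledge, the complexity of recognizing $k$-peaked elections was not known for any $k\ge 2$, and no approximation algorithm was known.

We resolve the recognition problem for every $k$, and we determine its approximability up to the degree of a polynomial. Table 1 summarizes the results.

| Task | Complexity |
|---|---|
| Recognize 1-peaked elections | P [3, 11] |
| Recognize $k$-peaked elections, any fixed $k\ge2$ | **NP-complete** (Theorem 1) |
| Given a $k$-peaked election, achieve $k^{1+\varepsilon}$ peaks per vote | **NP-hard** for every large $k$ (Theorem 2) |
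| Given a $k$-peaked election, achieve $134k^3$ peaks per vote | **P** (Theorem 3) |
| Minimize the average number of peaks | **$O(\log \mathrm{OPT})$-approximable** (Theorem 4) |

*Table 1. Our results are in bold. Here $\varepsilon>0$ is an absolute constant.*

Both algorithms round a fractional cover of the candidates by sequences that are monotone in one fixed vote. Flow relaxations have been used before to partition a single permutation into monotone or $k$-modal subsequences [8]. Our task is to control arbitrarily many permutations at once. The main observation is that two sequences with few turns can cross in opposite directions only a few times.

We also obtain a byproduct in computational geometry. The *angular-metric TSP* asks for a tour through $m$ points that minimizes the total turning angle. Aggarwal et al. [1] proved it NP-hard and gave an $O(\log m)$-approximation, which is the best ratio we are aware of. We achieve $O(\log\mathrm{OPT})$ in the plane. Since $\mathrm{OPT}\le\pi m$, this is never asymptotically worse, and it is a constant when the optimum is bounded.

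## 2. Preliminaries

We write $[t]=\{1,\dots,t\}$.

**Elections.** An *election* consists of a set $C$ of $m\ge 2$ candidates and a nonempty list $V$ of votes. A *vote* is a bijection $v:C\to[m]$, where $v(a)>v(b)$ means that $a$ is preferred to $b$. We always list a vote from its least to its most preferred candidate.

**Peaks and turns.** A *sequence* is a nonempty list of distinct candidates, and an *axis* is a sequence containing all of them. A *step* is a pair $(a,b)$ of consecutive entries. It is an *ascent* of $v$ if $v(a)<v(b)$, and a *descent* otherwise.

A *peak* of $v$ is an entry that $v$ prefers to each of its neighbors in the sequence. A *turn* is an inner entry at which an ascent meets a descent, in either order. The turns and the two ends are the *extremes*. Let $\mathrm{pk}_v(P)$ and $\mathrm{tn}_v(P)$ be the numbers of peaks and turns of $v$ on $P$.

**Observation 1.** *Let $p=\mathrm{pk}_v(P)$.*

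1. *There are at most $2p+1$ extremes, $\mathrm{tn}_v(P)\le 2p-1$, and $p\le(\mathrm{tn}_v(P)+3)/2$.*
2. *Deleting entries does not increase the number of turns.*
3. *A concatenation has at most as many peaks as its parts have in total.*

The first item holds because the extremes alternate between local maxima and local minima. The second holds because deleting an entry replaces the list of signs of the steps by a sublist. The third holds because a peak of the whole is a peak of its part.

**Problem definition.** An election is *$k$-peaked* if some axis $L$ satisfies $\mathrm{pk}_v(L)\le k$ for every vote $v$. Equivalently, for each vote, $L$ can be cut into at most $k$ consecutive single-peaked pieces, which is the definition in [22]. (The description in [10] does not require the pieces to be consecutive. We use the original notion.)

> **$k$-Peaked Recognition**
>
> *Input:* An election $(C,V)$.
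>
> *Question:* Is $(C,V)$ $k$-peaked?

**Chains and runs.** In each proof we fix a *base vote* $v_0\in V$ and write $a<b$ if $v_0(a)<v_0(b)$. A *chain* is a sequence that increases in this order. If $v_0$ has $p$ peaks on an axis, then its extremes cut the axis into at most $2p$ *runs*, where consecutive runs share an extreme. Each run, read in the appropriate direction, is a chain.

## 3. Hardness Results

In this section, we prove two theorems. The first shows that tractability ends at one peak.

**Theorem 1.** *$k$-Peaked Recognition is NP-complete for every fixed $k\ge2$.*

The second shows that the problem stays hard even if polynomially more peaks are allowed. In particular, the least number of peaks has no constant-factor approximation unless P = NP.

**Theorem 2.** *There is a constant $\varepsilon>0$ such that, for every sufficiently large fixed $k$, it is NP-hard to distinguish $k$-peaked elections from elections in which, on every axis, some vote has more than $k^{1+\varepsilon}$ peaks.*

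### 3.1. Block Elections

Both reductions produce *block elections*. In such an election, $C$ is partitioned into *blocks*, each an interval of the order $<$. Every vote arises from $v_0$ by permuting the candidates inside some blocks, which the vote is said to *modify*.

The next two lemmas bound the number of peaks from above and from below. A *dip* of $v$ on a chain is a maximal stretch of consecutive descents of $v$.

**Lemma 1.** *Suppose that $C$ is partitioned into at most $r$ chains on which every vote has at most $d$ dips in total. Then the election is $(\lceil r/2\rceil+d)$-peaked.*

*Proof.* Concatenate the chains, reversing every second one. Given a vote, cut each chain after the last candidate of each dip. This leaves one single-peaked piece per dip, and one final increasing piece per chain, possibly empty. On the axis, the final pieces of chains $2j-1$ and $2j$ are adjacent and together form a single-peaked piece. The claim follows from Observation 1(3). ∎

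Now fix an axis $L$ of a block election. A block is *clean* if it contains no extreme of $v_0$ on $L$. Every candidate of a clean block lies on exactly one run. A *violation* of a vote $v$ is a pair $(R,B)$ of a run and a block such that $v$ and $v_0$ disagree on two candidates of $R\cap B$.

**Lemma 2.** *If $v$ modifies only clean blocks and has $d$ violations, then $\mathrm{pk}_v(L)\ge \mathrm{pk}_{v_0}(L)+d$.*

*Proof.* The votes $v$ and $v_0$ agree on every pair that has a member in an unmodified block. The peaks of $v_0$ lie in unmodified blocks, so they are peaks of $v$.

Let $(R,B)$ be a violation, and read $R$ as a chain. The candidates of $R\cap B$ are consecutive on $R$. Since $B$ is clean, they are preceded by a candidate from an earlier block. Let $(a,b)$ be the first descent of $v$ within $R\cap B$. The step entering $a$ is an ascent, so $a$ is a peak of $v$. Distinct violations give distinct peaks, and all of these lie in modified blocks. ∎

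### 3.2. Proof of Theorem 1

Membership in NP is clear. We reduce from 3-Coloring, which is NP-hard [16]. Let $G=(U,F)$ be a graph. By adding isolated vertices, we may assume that $|U|\ge k$. Put $r=2k-2$.

**Candidates:** There are $2k+2$ disjoint *sections*. Each section consists of a block $A$ of $2k+1$ candidates and, for every $u\in U$, a block $B_u$ with candidates
$$z_u^1<\dots<z_u^{r-2}<u_1<u_2<u_3<u_4 .$$
For $k=2$ there are no candidates $z_u^i$. The base vote lists the blocks one after another, in any order.

**Votes:** Besides $v_0$, we create the following votes for each section. Each agrees with $v_0$ except as stated.

1. One vote reverses $A$ and reorders every $B_u$ as $u_1,u_2,u_3,u_4,z_u^{r-2},\dots,z_u^1$.
2. For each $u\in U$, one vote reorders the last four candidates of $B_u$ as $u_3,u_1,u_4,u_2$.
3. For each edge $uw\in F$ and each $t\in[3]$, one vote swaps $u_t$ with $u_{t+1}$ and swaps $w_t$ with $w_{t+1}$.

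The construction takes polynomial time. We show that $G$ is 3-colorable if and only if the election is $k$-peaked.

($\Rightarrow$:) Fix a proper coloring with colors in $[3]$. We distribute the candidates of every section among $r$ chains. All of $A$ goes to chain 1, and $z_u^i$ goes to chain $i+2$. The other four candidates of $B_u$ are placed according to the color of $u$:

| Color of $u$ | Chain 1 | Chain 2 |
|---|---|---|
| 1 | $u_1,u_2,u_4$ | $u_3$ |
| 2 | $u_1,u_4$ | $u_2,u_3$ |
| 3 | $u_1,u_3,u_4$ | $u_2$ |

A vote of type 1 has exactly one dip, namely $A$. A vote of type 2 has exactly one descent, which is $(u_2,u_4)$, $(u_2,u_3)$ or $(u_1,u_3)$ for colors 1, 2 and 3, respectively. The candidates $u_t$ and $u_{t+1}$ share a chain only if $u$ has color $t$. Since the coloring is proper, a vote of type 3 has at most one descent. By Lemma 1, the election is $k$-peaked.

($\Leftarrow$:) Let $L$ be an axis on which every vote has at most $k$ peaks, and let $p=\mathrm{pk}_{v_0}(L)$. There are at most $2k+1$ extremes of $v_0$, so in some section all blocks are clean. We consider only the votes of this section. By Lemma 2, each has at most $k-p$ violations.

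There are at most $2p\le 2k$ runs, so two candidates of $A$ share a run. Hence the vote of type 1 has a violation in $A$, and $p\le k-1$.

The same vote reverses the $r-1$ candidates $z_u^1,\dots,z_u^{r-2},u_1$ for every $u$. If $p\le k-2$, there are at most $r-2$ runs. The vote then has a violation in every $B_u$, so it has at least $k$ violations, which is impossible. Thus $p=k-1$. It follows that there are at most $r$ runs and that each vote has at most one violation.

Consequently, the vote of type 1 has no violation in any $B_u$. So the candidates $z_u^i$ lie on $r-2$ distinct runs, none of which contains any $u_j$. This leaves at most two runs for $u_1,\dots,u_4$.

Suppose that $u_t$ and $u_{t+1}$ lie on different runs for every $t\in[3]$. Then one run contains $u_1,u_3$ and another contains $u_2,u_4$. The vote of type 2 for $u$ has two violations, a contradiction.

We may therefore give $u$ a color $t$ for which $u_t$ and $u_{t+1}$ share a run. If the ends of an edge received the same color, a vote of type 3 would have two violations. Hence the coloring is proper. ∎

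### 3.3. Proof of Theorem 2

We reduce from the following problem.

> **Label Cover**
>
> *Input:* A bipartite graph with sides $U$ and $W$, and a map $\pi_{uw}:[D]\to[D]$ for each edge $uw$.
>
> *Task:* Choose a labeling $\ell:U\cup W\to[D]$. It satisfies the edge $uw$ if $\pi_{uw}(\ell(u))=\ell(w)$.

The PCP theorem [2] and the parallel repetition theorem [21] give a constant $\gamma\ge1$ with the following property. For every integer $g\ge2$ there is a $D\le g^\gamma$ for which it is NP-hard to distinguish two cases. In a *Yes-instance*, some labeling satisfies all edges. In a *No-instance*, every labeling satisfies less than a $1/g$ fraction of the edges.

We use a standard reformulation in the spirit of Feige [14]. A *conflict* is a set $\{(u_1,\ell_1),\dots,(u_g,\ell_g)\}$ such that $u_1,\dots,u_g$ are distinct neighbors of some $w\in W$ and the values $\pi_{u_jw}(\ell_j)$ are pairwise distinct.

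A labeling that satisfies all edges agrees with at most one pair of each conflict. In a No-instance, every labeling of $U$ agrees with all pairs of some conflict. Otherwise each $w$ would see fewer than $g$ distinct projected labels, and choosing the most frequent one would satisfy at least a $1/g$ fraction of the edges.

Our blocks are three-dimensional grids. Let $X=[N]^3$, ordered lexicographically. For $\ell\in[D]$, put $e_\ell=(1,\ell,\ell^2)$. (Lattice directions in convex position are a familiar device; see, e.g., [18].) An *$\ell$-line* is a set $X\cap(x+\mathbb Z e_\ell)$ with $x\in X$, listed in increasing order. A linear order on $X$ is *neutral* if, for every $\ell\in[D]$, each $\ell$-line is either increasing or decreasing in it.

**Lemma 3.** *Let $h=144gD^2$, $N\ge5h^4$ and $r=3D^2N^2$.*

1. *For each $\ell\in[D]$, the $\ell$-lines partition $X$ into at most $r$ sets.*
2. *For each $\ell$-line $\Lambda$ there is a linear order on $X$, called the* test *of $\Lambda$, in which $\Lambda$ is decreasing, while all other $\ell$-lines and all $j$-lines with $j\ne\ell$ are increasing.*
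3. *Suppose that $X$ is partitioned into at most $2gr$ sequences on which every neutral order has at most $2gr$ turns in total. Then, for some $\ell\in[D]$, one of the sequences contains two points of the same $\ell$-line.*

The proof of Lemma 3 is given in the appendix. We choose
$$\varepsilon=\frac1{20+40\gamma},\qquad g=\lfloor k^{2\varepsilon}\rfloor,\qquad N=\Big\lfloor \frac{\sqrt{k/6}}{D}\Big\rfloor,\qquad r=3D^2N^2,\qquad K=gr .$$
We have $5h^4D=O(k^{2\varepsilon(4+9\gamma)})=o(\sqrt k)$. Hence, for large $k$,
$$N\ge5h^4,\qquad k/8\le r\le k/2,\qquad K\ge k^{1+\varepsilon}.$$

**Candidates:** For every $u\in U$ we create $rD+2K+1$ blocks, each a copy of $X$. The base vote lists the blocks one after another, each in lexicographic order.

**Votes:** Besides $v_0$, there are two types of votes.

1. For each block and each neutral order, one vote reorders that block accordingly.
2. Take a conflict $\{(u_1,\ell_1),\dots,(u_g,\ell_g)\}$. For each $j$, choose $r$ blocks of $u_j$ and an $\ell_j$-line in each of them. For every such choice, one vote reorders these $K$ blocks by the tests of the chosen lines.

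Since $k$ is fixed, so are $g$, $D$, $N$ and $r$. The construction therefore takes polynomial time.

**Yes-instances.** Let $\ell$ satisfy all edges. We form at most $r$ chains. In every block of $u$, we assign the $\ell(u)$-lines to distinct chains, which is possible by Lemma 3(1).

A vote of type 1 has at most one dip on each chain. A vote of type 2 has no dip in the blocks of $u_j$ unless $\ell_j=\ell(u_j)$. This equality holds for at most one $j$, and each of the $r$ chosen blocks of that vertex contributes at most one dip. So every vote has at most $r$ dips. Since $\lceil r/2\rceil+r\le k$, Lemma 1 shows that the election is $k$-peaked.

**No-instances.** Suppose that every vote has at most $K$ peaks on an axis $L$. Then $v_0$ has at most $2K+1$ extremes, so every $u\in U$ has at least $rD$ clean blocks.

The runs partition a clean block into at most $2K$ sequences, each consecutive on $L$. A turn of a neutral order on one of these sequences is a turn on $L$ of the corresponding vote of type 1. Hence each neutral order has at most $2K$ such turns. By Lemma 3(3), some run contains two points of an $\ell$-line $\Lambda$ of this block, for some $\ell$. Give the block the label $\ell$. Reordering it by the test of $\Lambda$ creates a violation.

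By the pigeonhole principle, each $u$ has $r$ clean blocks with a common label, which we call $\ell(u)$. This labeling agrees with all pairs of some conflict. Therefore some vote of type 2 modifies only clean blocks and has at least $gr=K$ violations. By Lemma 2, it has more than $K$ peaks, a contradiction. So on every axis some vote has more than $K\ge k^{1+\varepsilon}$ peaks. ∎

## 4. Approximation Algorithms

In this section, we first show that a polynomial loss in $k$, which is unavoidable by Theorem 2, is also sufficient.

**Theorem 3.** *There is a polynomial-time algorithm that, given an election and an integer $k\ge1$, either correctly reports that the election is not $k$-peaked, or returns an axis on which every vote has at most $134k^3$ peaks.*

A logarithmic loss suffices if we care about the average vote instead of the worst one. Suppose that the votes have nonnegative rational weights $\omega_v$ that sum to 1. A bar denotes the weighted average over the votes; for instance, $\overline{\mathrm{pk}}(L)=\sum_v\omega_v\,\mathrm{pk}_v(L)$.

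**Theorem 4.** *Let $\mathrm{OPT}=\min_L\overline{\mathrm{pk}}(L)$. An axis $L$ with $\overline{\mathrm{pk}}(L)=O(\mathrm{OPT}\cdot\log(2\,\mathrm{OPT}))$ can be found in deterministic polynomial time.*

**Corollary 5.** *The angular-metric TSP for rational points in the plane has a polynomial-time $O(\log \mathrm{OPT})$-approximation, where $\mathrm{OPT}\ge2\pi$ is the least total turning angle of a tour.*

### 4.1. Fractional Covers

Fix a base vote. A *fractional cover* $\mu$ assigns nonnegative weights to chains so that, for each candidate, the chains containing it have total weight 1. Put
$$|\mu|=\sum_P\mu(P),\qquad \tau_v=\sum_P\mu(P)\,\mathrm{tn}_v(P).$$
Any axis $L$ can be cut into at most $2\,\mathrm{pk}_{v_0}(L)$ disjoint pieces that are monotone in $v_0$. Reading them as chains of weight 1 gives a cover with
$$|\mu|\le2\,\mathrm{pk}_{v_0}(L)\quad\text{and}\quad\tau_v\le2\,\mathrm{pk}_v(L)\ \text{ for all } v. \tag{1}$$

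Fractional covers can be computed by linear programming. Add two symbols $\bot$ and $\top$, below and above all candidates. Form an acyclic digraph whose nodes are the pairs $(a,b)\neq(\bot,\top)$ with $a<b$, and whose arcs are $(a,b)\to(b,c)$ for $b\in C$. Chains correspond to paths from a node $(\bot,\cdot)$ to a node $(\cdot,\top)$.

A chain contains $b$ exactly when its path uses an arc $(a,b)\to(b,c)$, and this arc determines whether $b$ is a turn of $v$. Thus the covering constraints, $|\mu|$ and all $\tau_v$ are linear in the arc flows. Flow decomposition turns a feasible flow into a cover supported on $O(m^3)$ chains.

Now fix a cover $\mu$ and a vote $v$. The *direction* of a chain $P$ at $c\in P$ is $+$ if the step leaving $c$ is an ascent of $v$, and $-$ if it is a descent. If $c$ is the last entry, we use the step entering $c$. If $P=(c)$, the direction is $+$.

Let $s_v(c)$ be the direction that has the larger weight among the chains through $c$, with ties broken arbitrarily. The other chains through $c$ are *in the minority* at $c$. Let $\delta_v(c)\le1/2$ be their total weight.

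The next bound does not depend on the number of candidates.

**Lemma 4.** $\sum_{c\in C}\delta_v(c)\le|\mu|\,(2\tau_v+|\mu|)$.

*Proof.* Two chains $P$ and $Q$ *disagree* at a common candidate if they have different directions there. Suppose that they disagree at $a$ and have another common candidate $b>a$. Then one of them has a turn strictly between $a$ and $b$. Otherwise both directions at $a$ would equal the sign of $v(b)-v(a)$.

Hence $P$ and $Q$ disagree at no more than $\mathrm{tn}_v(P)+\mathrm{tn}_v(Q)+1$ candidates. Multiplying by $\mu(P)\mu(Q)$ and summing over all ordered pairs gives
$$\sum_c2\delta_v(c)\big(1-\delta_v(c)\big)\le2|\mu|\tau_v+|\mu|^2 .$$
Finally, $2(1-\delta_v(c))\ge1$. ∎

Call a pair $a<b$ *good for $v$* if $s_v(a)$ and $s_v(b)$ both equal the sign of $v(b)-v(a)$. Otherwise it is *bad for $v$*.

**Lemma 5.**

1. *If a chain $R$ has $\beta$ steps that are bad for $v$, then $\mathrm{pk}_v(R)\le\beta+3/2$.*
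2. *If $(a,b)$ is bad for $v$ and a chain $P$ in the support of $\mu$ contains $a$ and $b$, then $P$ is in the minority at $a$ or at $b$, or $P$ has a turn at some $c$ with $a<c\le b$.*

*Proof.* (1) If both steps at an inner entry $b$ are good, then both have sign $s_v(b)$, so $b$ is not a turn. Hence $\mathrm{tn}_v(R)\le2\beta$, and Observation 1(1) applies.

(2) If $P$ has no such turn, then its directions at $a$ and at $b$ both equal the sign of $v(b)-v(a)$. Since the pair is bad, one of them is a minority direction. ∎

### 4.2. Proof of Theorem 3

Take any vote as the base vote, and put $K=2k$. Compute a fractional cover with $|\mu|\le K$ and $\tau_v\le K$ for all $v$. If there is none, then the election is not $k$-peaked, by (1).

For $a<b$, let $\mu(a,b)$ be the total weight of the chains that contain both $a$ and $b$. Let $H$ be the acyclic digraph on $C$ with an arc $(a,b)$ whenever $a<b$ and $\mu(a,b)\ge1/(2K)$. The algorithm partitions $H$ into the least number $q$ of directed paths, using bipartite matching. It returns their concatenation $L$.

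We first bound $q$, by an argument similar to one used for cycle partitions of hypergraphs [7]. If $H$ had $2K$ pairwise nonadjacent vertices, then the Bonferroni inequality would give
$$|\mu|\ \ge\ 2K-\binom{2K}{2}\frac1{2K}\ =\ K+\frac12 ,$$
which is impossible. The Gallai–Milgram theorem [15] states that a digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ directed paths. Hence $q<2K$.

Now fix a vote $v$. For $a<b$, let $\tau_v(a,b]$ be the contribution to $\tau_v$ of the turns at candidates $c$ with $a<c\le b$. If $(a,b)$ is a step of one of the $q$ paths and is bad for $v$, then Lemma 5(2) gives
$$\frac1{2K}\ \le\ \mu(a,b)\ \le\ \delta_v(a)+\delta_v(b)+\tau_v(a,b].$$
Sum this over all $\beta$ bad steps. Each candidate belongs to at most two steps, and the intervals $(a,b]$ of a single path are disjoint. By Lemma 4,
$$\frac{\beta}{2K}\ \le\ 2\sum_c\delta_v(c)+q\tau_v\ \le\ 6K^2+2K^2 .$$
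Thus $\beta\le16K^3$. Lemma 5(1) and Observation 1(3) now yield
$$\mathrm{pk}_v(L)\le\beta+\tfrac32q\le16K^3+3K\le134k^3 .$$
This holds for every vote $v$. ∎

### 4.3. Proof of Theorem 4

We try every vote as the base vote and keep the best axis found. Some vote has at most $\mathrm{OPT}$ peaks on an optimal axis, and we analyze this choice.

Compute a fractional cover that minimizes $\lambda=|\mu|+\overline\tau$. By (1), we have $1\le\lambda\le4\,\mathrm{OPT}$. The cover by single candidates shows that $\lambda\le m$. Averaging Lemma 4 over the votes gives
$$\sum_c\overline\delta(c)\le\lambda^2. \tag{2}$$
We cover most candidates by sampling from $\mu$, and the rest by the following lemma.

**Lemma 6.** *Any set $Y\subseteq C$ can be partitioned in polynomial time into chains whose values of $\overline{\mathrm{pk}}$ sum to at most $\frac32\big(\lambda+2\sum_{c\in Y}\overline\delta(c)\big)$.*

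*Proof.* Let the *cost* of a pair $a<b$ be the total weight of the votes for which it is bad. Let the *value* of a partition of $Y$ into chains be the number of chains plus the total cost of their steps.

Such partitions correspond to matchings in the bipartite graph that joins a left copy of $a$ to a right copy of $b$ for all $a<b$ in $Y$. The number of chains is $|Y|$ minus the size of the matching. So the value is an affine function of the matching, and it can be minimized in polynomial time.

Delete the candidates outside $Y$ from the chains of $\mu$. Let $x_{ab}$ be the total weight of the resulting chains that have $(a,b)$ as a step. Then $x$ is a fractional matching, and $|Y|-\sum x_{ab}$ is the weight of the chains that meet $Y$, which is at most $|\mu|$.

To bound the cost of $x$, apply Lemma 5(2) to each original chain and each vote. Every bad step is charged to a turn or to a minority position in $Y$. Each turn is charged at most once, and each minority position at most twice. Hence the cost of $x$ is at most $\overline\tau+2\sum_{c\in Y}\overline\delta(c)$.

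The bipartite matching polytope is integral, so some partition has value at most $\lambda+2\sum_{c\in Y}\overline\delta(c)$. By Lemma 5(1), its values of $\overline{\mathrm{pk}}$ sum to at most $3/2$ times its value. ∎

Draw $t=\lceil|\mu|\rceil\cdot\lceil\log_2\lambda\rceil$ chains $P_1,\dots,P_t$ independently, each equal to $P$ with probability $\mu(P)/|\mu|$. Let $Y$ be the set of candidates that lie on none of them. Each candidate belongs to $Y$ with probability $(1-1/|\mu|)^t\le1/\lambda$. Put
$$\Phi=\sum_{i=1}^t\big(1+\overline{\mathrm{tn}}(P_i)\big)+2\sum_{c\in Y}\overline\delta(c).$$
By (2),
$$\mathbb E[\Phi]\le \frac{t\lambda}{|\mu|}+2\lambda\le2\lambda\lceil\log_2\lambda\rceil+2\lambda .$$
The conditional expectation of $\Phi$ given $P_1,\dots,P_i$ is computable in polynomial time, and $\mu$ has polynomial support. We can therefore fix the chains one at a time, deterministically, so that $\Phi$ is at most this bound.

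Keep only one occurrence of each candidate in $P_1,\dots,P_t$. Concatenate the resulting chains with those that Lemma 6 gives for $Y$. By Observation 1, the axis $L$ obtained satisfies
$$\overline{\mathrm{pk}}(L)\le\tfrac32(\Phi+\lambda)=O(\lambda\log2\lambda).$$
Since $\lambda\le4\,\mathrm{OPT}$, the theorem follows. ∎

### 4.4. Proof of Corollary 5

The input is a set of $m\ge3$ distinct points. A tour joins them cyclically by straight segments, and its cost $\theta$ is the sum of its exterior angles.

We regard the points as candidates. Almost every unit vector $z$ defines a vote, which orders the points by their inner product with $z$. Only $O(m^2)$ distinct votes arise. Each corresponds to an arc of the unit circle, and we weight it by the normalized length of that arc.

For a uniformly random $z$, a vertex with exterior angle $\alpha$ is a local maximum or minimum of the tour with probability $\alpha/\pi$. A closed tour has equally many local maxima and local minima. Hence $\theta$ equals $2\pi$ times the expected number of local maxima, which is Milnor's formula [19].

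Deleting one edge of a tour gives an axis, and every axis arises in this way. The deletion keeps all local maxima, of which there is at least one, and creates at most one more. The resulting axis $L$ thus satisfies
$$\frac{\theta}{2\pi}\le\overline{\mathrm{pk}}(L)\le\frac\theta\pi .$$
The arcs are bounded by rational directions, so the weights can be approximated within a factor of 2 by rationals in polynomial time. Applying Theorem 4 and closing the returned axis into a tour proves the corollary. ∎

## 5. Conclusion

We have shown that recognizing $k$-peaked elections is NP-complete for every $k\ge2$. For a $k$-peaked election, the number of peaks per vote that can be guaranteed in polynomial time lies between $k^{1+\varepsilon}$ and $O(k^3)$, unless P = NP. The average number of peaks can be approximated within a factor logarithmic in the optimum, and the same holds for the angular-metric TSP in the plane. See Table 1 for a summary.

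Two questions remain. The first is the exact exponent of $k$ between Theorems 2 and 3. The second is whether the logarithmic factor in Theorem 4 is necessary, since we prove no lower bound for the average.

## References

[1] A. Aggarwal, D. Coppersmith, S. Khanna, R. Motwani, B. Schieber. The angular-metric traveling salesman problem. *SIAM J. Comput.* 29(3), 1999.

[2] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45(3), 1998.

[3] J. Bartholdi III, M. Trick. Stable matching with preferences derived from a psychological model. *Oper. Res. Lett.* 5(4), 1986.

[4] D. Black. On the rationale of group decision-making. *J. Polit. Econ.* 56(1), 1948.

[5] F. Brandt, M. Brill, E. Hemaspaandra, L. Hemaspaandra. Bypassing combinatorial protections: Polynomial-time algorithms for single-peaked electorates. *J. Artif. Intell. Res.* 53, 2015.

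[6] R. Bredereck, J. Chen, G. Woeginger. Are there any nicely structured preference profiles nearby? *Math. Social Sci.* 79, 2016.

[7] S. Bustamante, J. Corsten, N. Frankl, A. Pokrovskiy, J. Skokan. Partitioning edge-colored hypergraphs into few monochromatic tight cycles. *SIAM J. Discrete Math.* 34(2), 2020.

[8] G. Di Stefano, S. Krause, M. Lübbecke, U. Zimmermann. On minimum $k$-modal partitions of permutations. *J. Discrete Algorithms* 6(3), 2008.

[9] E. Elkind, M. Lackner, D. Peters. Preference restrictions in computational social choice: A survey. arXiv:2205.09092.

[10] G. Erdélyi, M. Lackner, A. Pfandler. Computational aspects of nearly single-peaked electorates. *J. Artif. Intell. Res.* 58, 2017.

[11] B. Escoffier, J. Lang, M. Öztürk. Single-peaked consistency and its complexity. *ECAI*, 2008.

[12] P. Faliszewski, E. Hemaspaandra, L. Hemaspaandra, J. Rothe. The shield that never was: Societies with single-peaked preferences are more open to manipulation and control. *Inf. Comput.* 209(2), 2011.

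[13] P. Faliszewski, J. Jabrocki, S. Kaźmierowski, K. Pekárková, Š. Schierreich, I. Schlotter. Nearly group-separable elections. arXiv:2609.33535.

[14] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4), 1998.

[15] T. Gallai, A. Milgram. Verallgemeinerung eines graphentheoretischen Satzes von Rédei. *Acta Sci. Math. (Szeged)* 21, 1960.

[16] M. Garey, D. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theor. Comput. Sci.* 1(3), 1976.

[17] P. Goldberg, M. Golumbic, H. Kaplan, R. Shamir. Four strikes against physical mapping of DNA. *J. Comput. Biol.* 2(1), 1995.

[18] W. Hesse. Directed graphs requiring large numbers of shortcuts. *SODA*, 2003.

[19] J. Milnor. On the total curvature of knots. *Ann. of Math.* 52(2), 1950.

[20] D. Peters, M. Lackner. Preferences single-peaked on a circle. *J. Artif. Intell. Res.* 68, 2020.

[21] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3), 1998.

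[22] Y. Yang, J. Guo. The control complexity of $r$-Approval: from the single-peaked case to the general case. arXiv:1304.4471. Preliminary version in *AAMAS*, 2014.

## Appendix

**Proof of Lemma 3.**

(1) The $\ell$-lines clearly partition $X$. The first point $x$ of an $\ell$-line satisfies $x-e_\ell\notin X$, so $x_1\le1$, $x_2\le\ell$ or $x_3\le\ell^2$. There are at most $(1+\ell+\ell^2)N^2\le r$ such points.

(2) Let $f(x)=\ell^2x_1-2\ell x_2+x_3$, so that $f(e_j)=(j-\ell)^2$. Order $X$ by the value of $f$. This makes every $j$-line with $j\ne\ell$ increasing. Each level set of $f$ is a union of $\ell$-lines. Break ties by listing these lines one after another, with $\Lambda$ in decreasing order and the others in increasing order.

(3) Put $K=gr=hN^2/48$. Call a step *late* if it is not the first step of its sequence. There are at most $2K$ sequences, so the number of late steps is at least $N^3-4K\ge\frac34N^3$.

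We first show that many late steps are short. For $i\in[3]$, consider the lexicographic order that compares the $i$-th coordinate first. It is neutral, so its turns cut the sequences into at most $4K$ monotone stretches. Along each stretch, the $i$-th coordinate is weakly monotone and changes by less than $N$.

Summing over $i$, the total length of all steps in the 1-norm is at most $12KN=hN^3/4$. Hence at most $N^3/4$ steps are longer than $h$, and at least $N^3/2$ late steps have length at most $h$. There are at most $(2h+1)^3\le27h^3$ integer vectors of length at most $h$. So there is a vector $y\neq0$ such that at least $N^3/(54h^3)$ late steps $(b,c)$ satisfy $c-b=y$.

If $y$ is parallel to some $e_\ell$, then it is an integer multiple of $e_\ell$, and we are done. Suppose that it is not. Choose a real linear function $f$ with $f(y)=0$ and $f(e_\ell)\ne0$ for all $\ell\in[D]$. This is possible because each condition $f(e_\ell)\neq0$ excludes only one line from the plane of functions that vanish at $y$. Order $X$ by $f$, and order each level set uniformly at random. Every resulting order is neutral.

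Consider a late step $(b,c)$ with $c-b=y$, and let $(a,b)$ be the step before it.

- If $f(a)\ne f(b)$, then the sign of $(a,b)$ is fixed and the sign of $(b,c)$ is uniformly random. So $b$ is a turn with probability $1/2$.
- If $f(a)=f(b)$, then $a$, $b$ and $c$ are in uniformly random order. So $b$ is a turn with probability $2/3$.

Thus some neutral order has at least $N^3/(108h^3)$ turns. By assumption, this number is at most $2K=hN^2/24$. It follows that $N\le4.5h^4$, contradicting $N\ge5h^4$. ∎
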